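\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{{\rm D}}
\DeclareMathOperator{\supp}{supp}

\title[Disjoint zero-sum subsequences in large rank]{Disjoint zero-sum subsequences in groups of large rank and applications to factorization theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $2$-wise Davenport constant $\D_2(G)$ is the least length that forces a sequence over a finite abelian group $G$ to have two disjoint zero-sum subsequences. We determine the order of magnitude of its excess over the classical lower bound for the Davenport constant $\D(G)$ when $G=C_n^r$: the excess is of order $rn$, uniformly in $n$ and $r$. The best general construction known to us gave order $n\sqrt r$. The proof turns intersecting codes into long sequences without weights, for any exponent. We also improve the bound $\D_2(G)\leq 2\D(G)$ for $p$-groups of large rank. As a consequence, the ratio $\D_2(C_p^r)/\D(C_p^r)$ lies between $4/3-o(1)$ and $3/2+o(1)$ as the prime $p$ and the rank $r$ grow. In rank four, we obtain $\D_2(C_q^4)\in\{6q-4,6q-3\}$ for every prime power $q$ coprime to $3$.
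\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The $2$-wise Davenport constant $\D_2(G)$ of a finite abelian group $G$ measures how long a sequence over $G$ can be if any two of its nonempty zero-sum subsequences overlap. It belongs to a family of invariants introduced by Halter-Koch \cite{HK} in order to count algebraic integers whose factorizations are all short. The same invariants are a basic ingredient of the inductive method for the Davenport constant $\D(G)$. The value of $\D_2(G)$ is known for groups of rank at most two \cite[Theorem 6.1.5]{GHK} and for some groups of rank three (see \cite{BSP} and the recent preprint \cite{rank3}). In general, it lies between $\D(G)$ and $2\D(G)$, and the problem is to locate it in this interval when the rank is large.

For elementary $2$-groups this is a problem about binary intersecting codes. Plagne and Schmid \cite{PS} used this fact to show that $\D_2(C_2^r)/r$ is asymptotically between $1.26$ and $1.40$. Over larger fields, codewords correspond to \emph{weighted} zero-sum subsequences. Accordingly, the extensions by Marchan, Ordaz, Santos and Schmid \cite{MOSS} and by Borello, Schmid and Scotti \cite{BSS} concern weighted constants. These are at most $2r+2$ in rank $r$, whereas $\D_2(C_n^r)$ exceeds
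$$\D^*(C_n^r)=r(n-1)+1.$$
For the constant without weights, the best general lower bound we know is that of Freeze and Schmid \cite[Section 4]{FS}, which exceeds $\D^*(C_n^r)$ by about $n\sqrt{r/2}$. If $n$ is not a prime power, the recent counterexamples of Gao, Geroldinger, Wang and Zeng \cite{GGWZ} to the equality $\D(C_n^r)=\D^*(C_n^r)$ give an excess of order $r/n$. Thus, already for an odd prime $p$, the order of $\D_2(C_p^r)-\D(C_p^r)$ was only known to be between $p\sqrt r$ and $pr$.

In this article we settle this question for every exponent: the difference $\D_2(C_n^r)-\D^*(C_n^r)$ lies between two absolute positive multiples of $rn$ (Theorem \ref{thm:order}). To do so, we replace each coordinate of a code with two blocks of $n-1$ equal terms. A zero-sum subsequence takes more than half of the terms of these two blocks whenever the associated codeword is nonzero at that coordinate. Codewords with intersecting supports therefore give overlapping subsequences, and no weights are needed.

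We then turn to the leading constant. For a $p$-group $G$, we prove that $\D_2(G)$ is at most $\frac32\D(G)$ up to an error of order $\exp(G)\log \D(G)$. The two results together give
$$\frac43-o(1)\leq \frac{\D_2(C_p^r)}{\D(C_p^r)}\leq \frac32+o(1)$$
as $p$ and $r$ tend to infinity in any manner (Theorem \ref{thm:ratio}). The weighted constants behave differently, since the corresponding ratio approaches $2$ over large fields \cite{BSS}. In rank four our bounds differ by one. In large rank we do not close the gap between $4/3$ and $3/2$, and the exact constant remains open.

\medskip

\noindent\textbf{Outline: } Section \ref{sec:def} collects the notions we need about sequences and codes. Section \ref{sec:construction} contains the construction, and Section \ref{sec:lower} applies it to several families of codes. Upper bounds for $p$-groups are proved in Section \ref{sec:upper}. In Section \ref{sec:size} we combine the bounds and obtain the main results. Section \ref{sec:factorization} restates them in terms of factorizations.

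\bigskip

\section{Sequences and codes: definitions and basic properties}\label{sec:def}

We write groups additively and denote by $C_n$ the cyclic group of order $n\geq 2$. A \emph{subsequence} of a sequence $g_1,\ldots,g_L$ over $G$ is given by a set of indices $I\subseteq\{1,\ldots,L\}$. Its \emph{length} is $|I|$, and it is \emph{zero-sum} if $\sum_{i\in I}g_i=0$. Two subsequences are \emph{disjoint} if their sets of indices are disjoint.

\begin{definition}
The \emph{Davenport constant} $\D(G)$ is the least $L$ such that every sequence of length $L$ over $G$ has a nonempty zero-sum subsequence. The \emph{$2$-wise Davenport constant} $\D_2(G)$ is the least $L$ such that every sequence of length $L$ over $G$ has two disjoint nonempty zero-sum subsequences.
\end{definition}

A sequence of length $\D(G)$ obtained by adding one term to a sequence with no nonempty zero-sum subsequence cannot have two disjoint ones. A sequence of length $2\D(G)$ has one in each half. Hence
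\begin{equation}\label{eq:trivial}
\D(G)<\D_2(G)\leq 2\D(G).
\end{equation}
If $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$, we set $\D^*(G)=1+\sum_i(n_i-1)$. One always has $\D(G)\geq\D^*(G)$, and we will use the following classical result.

\begin{theorem}[Olson, \cite{Olson}]\label{thm:olson}
If $G$ is a finite abelian $p$-group, then $\D(G)=\D^*(G)$.
\end{theorem}

The \emph{support} $\supp(c)$ of a vector $c$ is the set of positions of its nonzero entries, and its \emph{weight} is the size of its support. An $[m,k]_p$ \emph{code} is a subspace of $\F_p^m$ of dimension $k$. It is the kernel of an $(m-k)\times m$ matrix, called a \emph{parity-check matrix}. A code is \emph{intersecting} if the supports of any two nonzero codewords meet (see \cite{CL,BSS}). For composite exponents we need one code for each prime divisor.

\begin{definition}
An \emph{intersecting $[m,k]$ system modulo $n$} is a family $(\C_p)$, indexed by the primes $p$ dividing $n$, where $\C_p$ is an $[m,k]_p$ code and
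$$\supp(c)\cap\supp(c')\neq\emptyset$$
for all primes $p,p'$ dividing $n$, equal or not, and all nonzero $c\in\C_p$ and $c'\in\C_{p'}$.
\end{definition}

If $n$ is a power of $p$, this is just an intersecting $[m,k]_p$ code.

\begin{example}\label{exa:half}
If every nonzero word of every $\C_p$ has weight greater than $m/2$, then $(\C_p)$ is an intersecting system. In particular, there is an intersecting $[1,1]$ system modulo every $n$.
\end{example}

\begin{lemma}\label{lem:lift}
Suppose that an intersecting $[m,k]$ system modulo $n$ exists. Then there is an $(m-k)\times m$ integer matrix $H$ such that any two nonzero solutions $b\in(\Z/n\Z)^m$ of $Hb=0$ have intersecting supports.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may choose $H$ so that it reduces modulo each prime $p\mid n$ to a parity-check matrix of $\C_p$. Let $b$ be a nonzero solution. Some multiple of $b$ has prime order $p$, and so it is the class of $(n/p)y$ for some $y\in\Z^m$ which is nonzero modulo $p$. From $H(n/p)y\equiv0\pmod n$ we get $Hy\equiv 0\pmod p$. The reduction of $y$ modulo $p$ is thus a nonzero word of $\C_p$, and its support is contained in $\supp(b)$. The claim now follows from the definition of an intersecting system.
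\end{proof}

\bigskip

\section{From intersecting codes to long sequences}\label{sec:construction}

All our lower bounds come from the following result.

\begin{theorem}\label{thm:construction}
Let $k\geq1$, and suppose that there is an intersecting $[m,k]$ system modulo $n$. Then, for every $r\geq 2m-k$,
$$\D_2(C_n^r)\geq (r+k)(n-1)+2.$$
\end{theorem}

\begin{proof}
Suppose first that $r=2m-k$. Let $H$ be as in Lemma \ref{lem:lift}, and let $h_1,\ldots,h_m$ be its columns modulo $n$. Write
$$C_n^r=(\Z/n\Z)^m\oplus(\Z/n\Z)^{m-k},$$
and let $e_1,\ldots,e_m$ be the standard basis of the first summand. Let $S$ be the sequence made of $n-1$ copies of each of the elements
$$u_i=(e_i,0),\qquad v_i=(e_i,h_i)\qquad(1\leq i\leq m),$$
and of a single term $z=(e_1+\cdots+e_m,0)$. We call the $2n-2$ copies of $u_i$ and $v_i$ the \emph{$i$-th cell}.

Consider a subsequence with $a_i$ copies of $u_i$, with $b_i$ copies of $v_i$, and with $\varepsilon\in\{0,1\}$ copies of $z$. It is zero-sum if and only if
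\begin{equation}\label{eq:zerosum}
a_i+b_i+\varepsilon\equiv 0\pmod n\quad\text{for all } i,\qquad\text{and}\qquad Hb\equiv0\pmod n.
\end{equation}
Since $0\leq a_i,b_i\leq n-1$, there are two kinds of nonempty zero-sum subsequences.
\begin{itemize}
\item If $\varepsilon=1$, then $a_i+b_i=n-1$ for all $i$. The subsequence takes $n-1$ terms from every cell.
\item If $\varepsilon=0$, then $a_i=0$ when $b_i=0$, and $a_i+b_i=n$ when $b_i\neq0$. Hence $b$ is a nonzero solution of $Hb=0$ modulo $n$, and the subsequence takes $n$ terms from the $i$-th cell for every $i\in\supp(b)$.
\end{itemize}
Two subsequences of the first kind share the term $z$. A subsequence of the first kind and one of the second kind take $n-1$ and $n$ terms from some cell, so they overlap. For two subsequences of the second kind, Lemma \ref{lem:lift} gives a cell from which each takes $n$ terms, so they overlap as well.

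Therefore $S$ does not have two disjoint nonempty zero-sum subsequences. Its length is $2m(n-1)+1=(r+k)(n-1)+1$, which proves the bound for $r=2m-k$.

For larger $r$, we add $n-1$ copies of a generator of each further cyclic summand. None of these terms occurs in a zero-sum subsequence, and the length grows by $n-1$ with each unit of rank.
\end{proof}

\begin{remark}
The configuration of the $u_i$ and $v_i$ is known in convex geometry as the Lawrence lifting of the columns of $H$ (see \cite{BaSt}). The least nonnegative residues of $b$ and $-b$ add up to $n$ when $b\not\equiv0$. This fact is also behind Liu's construction of sequences whose nonempty zero-sum subsequences all have the same length \cite{Liu}, where it is applied to codes of constant weight.
\end{remark}

\begin{example}\label{exa:rank4}
The $[1,1]$ system gives $\D_2(C_n^r)\geq(r+1)(n-1)+2$, which is the exact value for $r\leq2$. Next, the codes $\{c\in\F_p^3\mid c_1+c_2+c_3=0\}$ have minimum weight $2$, so they form an intersecting $[3,2]$ system modulo any $n$. Hence
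$$\D_2(C_n^4)\geq 6n-4\qquad\text{for all } n\geq2.$$
\end{example}

\bigskip

\section{Lower bounds}\label{sec:lower}

In this section $P$ denotes the smallest prime divisor of $n$.

\subsection{Explicit sequences in small rank}

\begin{theorem}\label{thm:RS}
If $1\leq r\leq \frac32P+1$, then
$$\D_2(C_n^r)\geq\left\lceil\frac{4r}{3}\right\rceil(n-1)+2.$$
\end{theorem}

\begin{proof}
Let $k=\lceil r/3\rceil$ and $m=2k-1$. Then $2m-k=3k-2\leq r$, and $m\leq\frac23(r-1)+1\leq P+1$. For every prime $p\geq P$ there is therefore a (possibly extended) Reed--Solomon $[m,k]_p$ code. Its minimum weight is $m-k+1=k>m/2$. We conclude by Example \ref{exa:half} and Theorem \ref{thm:construction}.
\end{proof}

\subsection{Exponents with no small prime divisor}

When the rank is large compared with $P$, we use the Gilbert--Varshamov argument instead.

\begin{theorem}\label{thm:GV}
For all $n\geq2$ and $r\geq1$,
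$$\D_2(C_n^r)\geq\left(\Big(\frac43-\log_P2\Big)r-2\right)(n-1).$$
\end{theorem}

\begin{proof}
Put $\eta=\log_P2$. If $(\frac13-\eta)r\leq2$, the bound follows from $\D_2(C_n^r)\geq\D^*(C_n^r)$. So assume that $(\frac13-\eta)r>2$, and set
$$\rho=\frac12-\eta,\qquad m=\left\lfloor\frac{r-1}{2-\rho}\right\rfloor,\qquad k=\lfloor\rho m\rfloor .$$
Then $2m-k<(2-\rho)m+1\leq r$. Since $0<\rho<\frac12$, we also have
$$k>\frac{\rho(r-1)}{2-\rho}-\rho-1>\frac{1-2\eta}{3+2\eta}\,r-2\geq\Big(\frac13-\eta\Big)r-2>0.$$

Let $p$ be a prime divisor of $n$, and let $M$ be a uniformly random $k\times m$ matrix over $\F_p$. For a nonzero $x\in\F_p^k$, the vector $xM$ is uniformly distributed in $\F_p^m$. It has at least $m/2$ zero entries with probability at most $2^mp^{-m/2}$. As $k\leq m(\frac12-\log_p2)$, we have
$$(p^k-1)\,2^mp^{-m/2}<1.$$
Hence, for some $M$, all the vectors $xM$ with $x\neq0$ have weight greater than $m/2$. The rows of $M$ then span an $[m,k]_p$ code as in Example \ref{exa:half}, and Theorem \ref{thm:construction} applies.
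\end{proof}

\subsection{Prime power exponents}

Let $i(k,p)$ be the least length of an intersecting code of dimension $k$ over $\F_p$. The following existence result is attributed to Koml\'os for $p=2$ (see \cite{CL}).

\begin{theorem}[\cite{MOSS}; see also {\cite[Section 3.3]{BSS}}]\label{thm:prob}
For every prime $p$,
$$\limsup_{k\to\infty}\frac{i(k,p)}{k}\leq\beta_p,\qquad\text{where}\quad\beta_p=\frac{2}{\log_p\frac{p^2}{2p-1}}.$$
\end{theorem}

\begin{corollary}\label{cor:primepower}
If $q$ is a power of the prime $p$, then
$$\liminf_{r\to\infty}\frac{\D_2(C_q^r)}{\D(C_q^r)}\geq1+\frac{1}{2\beta_p-1}.$$
\end{corollary}

\begin{proof}
Fix $\beta>\beta_p$ and let $k=\lfloor r/(2\beta-1)\rfloor$. For large $r$, the length $m=i(k,p)$ is at most $\beta k$, so that $2m-k\leq r$. Apply Theorems \ref{thm:construction} and \ref{thm:olson}, and let $\beta$ tend to $\beta_p$.
\end{proof}

Table \ref{table1} lists some values. For $q=2$, the bound of \cite{PS} is stronger.

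\begin{table}[ht!]
\centering
\caption{Lower bound on $\liminf_{r\to\infty}\D_2(C_q^r)/\D(C_q^r)$ for $q$ a power of $p$}
\label{table1}
\begin{tabular}{c|c|c|c|c|c|c}
$p$ & $2$ & $3$ & $5$ & $7$ & $11$ & $101$\\ \hline
Bound & $1.115$ & $1.154$ & $1.188$ & $1.205$ & $1.223$ & $1.270$
\end{tabular}
\end{table}

\subsection{Arbitrary exponents}

Binary codes of positive asymptotic rate cannot have all their weights above $m/2$. For even $n$ we compensate by asking for larger weights at the odd primes. We do not optimize the constants.

\begin{proposition}\label{pro:any}
For all $n\geq2$ and $k\geq1$ there is an intersecting $[140k,k]$ system modulo $n$.
\end{proposition}

\begin{proof}
Let $m=140k$. We claim that there are $[m,k]_p$ codes $\C_p$ such that
\begin{itemize}
\item every nonzero word of $\C_2$ has weight strictly between $3m/7$ and $4m/7$;
\item every nonzero word of $\C_p$ has weight greater than $4m/7$, if $p$ is odd.
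\end{itemize}
Such codes form an intersecting system. Indeed, if one of two nonzero words belongs to a code with $p$ odd, their weights add up to more than $m$. If two nonzero words of $\C_2$ had disjoint supports, their sum would have weight greater than $6m/7$.

To prove the claim, take again a random $k\times m$ matrix $M$ over $\F_p$. For $x\neq0$, the number $Z$ of zero entries of $xM$ is binomial with parameters $m$ and $1/p$. We use the Chernoff--Hoeffding inequalities \cite[Theorem 1]{Hoeffding}.

For $p=2$, the probability that $|Z-m/2|\geq m/14$ is at most $2e^{-m/98}=2e^{-10k/7}$. Moreover,
$$2^k\cdot2e^{-10k/7}\leq\big(4e^{-10/7}\big)^k<1.$$

For $p$ odd, the probability that $Z\geq3m/7$ is at most $e^{-m\kappa_p}$, where
$$\kappa_p=\frac37\ln\frac{3p}{7}+\frac47\ln\frac{4p}{7(p-1)}.$$
We have $\kappa_3>0.019$ and $\kappa_5>0.13$, and $\kappa_p\geq\frac37\ln p-\ln2$ for $p\geq7$. In each case $140\kappa_p>\ln p$, so that $p^ke^{-m\kappa_p}<1$.

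By the union bound, for each $p$ there is a matrix $M$ such that all the vectors $xM$ with $x\neq0$ have the required weight. In particular, $M$ has rank $k$.
\end{proof}

\begin{corollary}\label{cor:any}
For all $n\geq2$ and $r\geq1$,
$$\D_2(C_n^r)>\D^*(C_n^r)+\frac{r(n-1)}{558}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:construction}, Proposition \ref{pro:any} and Example \ref{exa:rank4}, we have $\D_2(C_n^r)>\D^*(C_n^r)+k(n-1)$ for $k=\max\{1,\lfloor r/279\rfloor\}$. This value of $k$ is at least $r/558$.
\end{proof}

\bigskip

\section{Upper bounds for $p$-groups}\label{sec:upper}

In a sequence without two disjoint nonempty zero-sum subsequences, the lengths of the zero-sum subsequences are confined to an interval.

\begin{lemma}\label{lem:window}
Let $D=\D(G)$, and let $S$ be a sequence of length $N-1$ over $G$ without two disjoint nonempty zero-sum subsequences. Then the length $\ell$ of any nonempty zero-sum subsequence of $S$ satisfies
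$$N-D\leq\ell\leq D.$$
\end{lemma}

\begin{proof}
The complement of the subsequence has no nonempty zero-sum subsequence, so $N-1-\ell\leq D-1$. If $\ell>D$, then any $D$ of its terms contain a nonempty zero-sum subsequence. Its remaining terms form a second one, a contradiction.
\end{proof}

We will show that this interval cannot be too short, by counting zero-sum subsequences with signs. Such counts go back to Olson \cite{Olson} and are standard for zero-sum subsequences of prescribed length (see for example \cite{Kubertin}). We need a version modulo powers of $p$, in the spirit of the Ax--Katz theorem and of Wilson's lemma \cite{Wilson}, and we include a proof.

\begin{lemma}\label{lem:count}
Let $G$ be a finite abelian $p$-group of exponent $q$, and let $v,w\geq0$ be integers. Let $f$ be an integer-valued polynomial of degree at most $w$. If $g_1,\ldots,g_L$ is a sequence over $G$ with
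$$L\geq\D(G)+w+v(q-1),$$
then
$$\sum_I(-1)^{|I|}f(|I|)\equiv0\pmod{p^{v+1}},$$
where $I$ runs over all the zero-sum subsequences, the empty one included.
\end{lemma}

\begin{proof}
We work in the group ring $\Z[G]$, with basis $(X^g)_{g\in G}$. Let $e_1,\ldots,e_r$ be a basis of $G$, let $n_i\leq q$ be the order of $e_i$, and put $t_i=1-X^{e_i}$.

The polynomial $(1-Y)^{n_i}-(1-Y^{n_i})$ is divisible by $p$ and vanishes at $Y=1$. Hence $t_i^{n_i}\in p\,t_i\,\Z[G]$. By induction on $b$, it follows that $t_i^a\in p^b\Z[G]$ whenever $a>b(n_i-1)$.

Consider a monomial $t_1^{a_1}\cdots t_r^{a_r}$ of degree at least $\D(G)+v(q-1)$. Let $b_i$ be the least nonnegative integer with $a_i\leq(b_i+1)(n_i-1)$. The monomial is divisible by $p^{b_1+\cdots+b_r}$. By Theorem \ref{thm:olson},
$$\D(G)+v(q-1)\leq\sum_ia_i\leq\D(G)-1+(q-1)\sum_ib_i,$$
so that $\sum_ib_i\geq v+1$. Every element $1-X^g$ lies in the ideal generated by the $t_i$. Therefore any product of at least $\D(G)+v(q-1)$ such elements lies in $p^{v+1}\Z[G]$.

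The polynomial $f$ is an integer combination of the binomial coefficients $\binom{\ell}{j}$ with $0\leq j\leq w$, so we may assume that $f(\ell)=\binom{\ell}{j}$. The sum in the statement is then the coefficient of $X^0$ in
$$(-1)^j\sum_{|J|=j}\ \prod_{i\in J}X^{g_i}\prod_{i\notin J}(1-X^{g_i}),$$
where $J$ runs over subsets of $\{1,\ldots,L\}$. Each summand has $L-j\geq\D(G)+v(q-1)$ factors of the form $1-X^g$, which concludes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $G$ be a nontrivial finite abelian $p$-group of exponent $q$. Then
$$\D_2(G)\leq\frac{3\D(G)+1+(q-1)\lfloor\log_p\D(G)\rfloor}{2}.$$
\end{theorem}

\begin{proof}
Put $D=\D(G)$ and $N=\D_2(G)$. Let $S$ be a sequence of length $N-1$ without two disjoint nonempty zero-sum subsequences. Set
$$a=N-D,\qquad w=2D-N+1,\qquad f(\ell)=\binom{\ell-a}{w}.$$
By \eqref{eq:trivial}, we have $a\geq1$ and $1\leq w\leq D$. The roots of $f$ are $a,a+1,\ldots,D$. By Lemma \ref{lem:window}, only the empty subsequence contributes to the sum in Lemma \ref{lem:count}, which is thus equal to
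$$f(0)=(-1)^w\binom{D}{w}.$$
Let $v$ be the $p$-adic valuation of this integer. By Kummer's theorem, $v$ is the number of carries in the addition of $w$ and $D-w$ in base $p$, so $v\leq\lfloor\log_pD\rfloor$.

The sum is not divisible by $p^{v+1}$, so Lemma \ref{lem:count} gives $N-1<D+w+v(q-1)$. Substituting the value of $w$, we get $2N\leq3D+1+v(q-1)$.
\end{proof}

In small rank a different polynomial removes the logarithmic term.

\begin{theorem}\label{thm:uppersmall}
Let $q$ be a power of the prime $p$, and let $r\geq2$. If no multiple of $p$ lies strictly between $\lceil r/2\rceil$ and $r$, then
$$\D_2(C_q^r)\leq\D(C_q^r)+\left\lceil\frac r2\right\rceil q.$$
\end{theorem}

\begin{proof}
Put $D=\D(C_q^r)=r(q-1)+1$, $N=\D_2(C_q^r)$ and $h=\lceil r/2\rceil$, and assume that $N>D+hq$. Let $S$ be as in the previous proof. By Lemma \ref{lem:window}, the length $\ell$ of any nonempty zero-sum subsequence of $S$ satisfies $hq<\ell<rq$. Consider the integer-valued polynomial
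$$f(\ell)=\binom{\ell-1}{q-1}\prod_{j=h+1}^{r-1}\left(\binom{\ell}{q}-j\right),$$
whose degree is $(r-h)q-1<hq$.

Let $\ell\geq1$. By Lucas' theorem, $\binom{\ell-1}{q-1}\equiv0\pmod p$ if $q\nmid\ell$, and $\binom{\ell}{q}\equiv j\pmod p$ if $\ell=jq$. Hence $f(\ell)\equiv0\pmod p$ whenever $hq<\ell<rq$. On the other hand, $f(0)=\pm\prod_{j=h+1}^{r-1}j$ is not divisible by $p$. Since $S$ has length at least $D+hq$, this contradicts Lemma \ref{lem:count} with $v=0$.
\end{proof}

\bigskip

\section{On the size of the $2$-wise Davenport constant}\label{sec:size}

\subsection{Large rank}

We can now determine the order of the excess. For the upper estimate we use Wang's bound $\D(C_n^r)\leq\frac{16}{5}rn$, valid for all $n\geq2$ and $r\geq1$ \cite[Theorem 6.6]{Wang}. It is not needed when $n$ is a prime power.

\begin{theorem}\label{thm:order}
For all $n\geq2$ and $r\geq1$,
$$\frac{r(n-1)}{558}<\D_2(C_n^r)-\D^*(C_n^r)<\frac{32}{5}\,rn.$$
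In particular, $\D_2(C_q^r)-\D(C_q^r)$ is of order $rq$, uniformly over all prime powers $q$ and all ranks $r$.
\end{theorem}

\begin{proof}
The first inequality is Corollary \ref{cor:any}. The second follows from \eqref{eq:trivial} and Wang's bound. The last statement follows from Theorem \ref{thm:olson}.
\end{proof}

For prime exponents the constants are much closer to each other.

\begin{theorem}\label{thm:ratio}
For every prime $p$ and every $r\geq1$,
$$\left(\Big(\frac43-\log_p2\Big)r-2\right)(p-1)\ \leq\ \D_2(C_p^r)\ \leq\ \frac{3r+1+\log_pr}{2}\,(p-1)+2.$$
Hence, as $p$ and $r$ tend to infinity in any manner,
$$\frac43-o(1)\leq\frac{\D_2(C_p^r)}{\D(C_p^r)}\leq\frac32+o(1).$$
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:GV}. The upper bound is Theorem \ref{thm:upper}, since $\D(C_p^r)=r(p-1)+1\leq rp$.
\end{proof}

\begin{remark}
Fix a prime power $q$. Theorem \ref{thm:upper} shows that $\limsup_{r\to\infty}\D_2(C_q^r)/\D(C_q^r)\leq3/2$, and Corollary \ref{cor:primepower} shows that the limit inferior is greater than $1$. Thus neither of the bounds in \eqref{eq:trivial} is asymptotically attained.
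\end{remark}

\subsection{Small rank}

\begin{theorem}\label{thm:rank4}
If $q$ is a prime power coprime to $3$, then
$$6q-4\leq\D_2(C_q^4)\leq6q-3.$$
\end{theorem}

\begin{proof}
Combine Example \ref{exa:rank4} with Theorem \ref{thm:uppersmall}. The only integer strictly between $2$ and $4$ is $3$, and $\D(C_q^4)=4q-3$.
\end{proof}

Table \ref{table2} shows the bounds given by Theorems \ref{thm:RS} and \ref{thm:uppersmall} in the first few ranks. In rank three and for large $q$, the lower bound of \cite{FS} is stronger than ours.

\begin{table}[ht!]
\centering
\caption{Bounds on $\D_2(C_q^r)$ for $q$ a power of a prime $p\geq r$}
\label{table2}
\begin{tabular}{c|c|c|c|c|c|c}
$r$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
Lower bound & $3q-1$ & $4q-2$ & $6q-4$ & $7q-5$ & $8q-6$ & $10q-8$\\
Upper bound & $3q-1$ & $5q-2$ & $6q-3$ & $8q-4$ & $9q-5$ & $11q-6$
\end{tabular}
\end{table}

\begin{remark}
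Better codes cannot raise the constant $4/3$ in Theorem \ref{thm:construction}. If $m\leq2k-2$, the coordinates of an $[m,k]_p$ code split into two sets of size at most $k-1$, and some nonzero codeword vanishes on each of them. So an intersecting code has $m\geq2k-1$, and the condition $r\geq2m-k$ forces $k\leq(r+2)/3$. We do not know whether $\D_2(C_p^r)/\D(C_p^r)$ tends to $4/3$ as $p$ and $r$ grow.
\end{remark}

\bigskip

\section{Applications to factorization theory}\label{sec:factorization}

Let $R$ be a Dedekind domain with finite class group $G$, such that every class contains a prime ideal. The ring of integers of a number field is an example. For a nonzero $x\in R$, let $\Omega(x)$ be the number of prime ideals in the factorization of $xR$, counted with multiplicity. It is well known that $\D(G)$ is the largest value of $\Omega$ on an irreducible element. The $2$-wise constant has a similar meaning (see \cite{HK}), which we recall.

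\begin{lemma}\label{lem:factorization}
The largest value of $\Omega(x)$, over the nonzero $x\in R$ that are not a product of three nonunits, is $\D_2(G)$.
\end{lemma}

\begin{proof}
The classes of the prime ideals in the factorization of $xR$ form a zero-sum sequence $T$ of length $\Omega(x)$, and every zero-sum sequence arises in this way. The element $x$ is a product of three nonunits if and only if $T$ splits into three nonempty zero-sum subsequences.

If $T$ has more than $\D_2(G)$ terms, then it has two disjoint nonempty zero-sum subsequences that avoid its last term. The remaining terms form a third one.

Conversely, let $S$ be a sequence of length $\D_2(G)-1$ without two disjoint nonempty zero-sum subsequences, and let $T$ be obtained by appending the negative of its sum. If $T$ split into three nonempty zero-sum subsequences, two of them would lie in $S$, which is impossible.
\end{proof}

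\begin{corollary}
For every $\varepsilon>0$ there is a constant $B$ with the following property. Suppose that $R$ has class group $G=C_p^r$, where $p$ is prime and $p,r\geq B$. Then:
\begin{itemize}
\item there is an element $x\in R$ with $\Omega(x)\geq(\frac43-\varepsilon)\D(G)$, all of whose factorizations consist of exactly two irreducible elements;
\item every nonzero $x\in R$ with $\Omega(x)\geq(\frac32+\varepsilon)\D(G)$ has a factorization into at least three irreducible elements.
\end{itemize}
\end{corollary}

\begin{proof}
Both statements follow from Lemma \ref{lem:factorization} and Theorem \ref{thm:ratio}. For the first one, note that an element with $\Omega(x)=\D_2(G)>\D(G)$ is not irreducible.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{BaSt} M.~Bayer and B.~Sturmfels. Lawrence polytopes. \emph{Canad. J. Math.}, 42:62--79, 1990.

\bibitem{BSP} G.~Bhowmik and J.-C.~Schlage-Puchta. Davenport's constant for groups of the form $\Z_3\oplus\Z_3\oplus\Z_{3d}$. In \emph{Additive combinatorics}, CRM Proc. Lecture Notes 43, pages 307--326. Amer. Math. Soc., 2007.

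\bibitem{BSS} M.~Borello, W.~Schmid, and M.~Scotti. The geometry of intersecting codes and applications to additive combinatorics and factorization theory. arXiv preprint, June 2024.

\bibitem{CL} G.~Cohen and A.~Lempel. Linear intersecting codes. \emph{Discrete Math.}, 56:35--43, 1985.

\bibitem{FS} M.~Freeze and W.~A.~Schmid. Remarks on a generalization of the Davenport constant. \emph{Discrete Math.}, 310:3373--3389, 2010.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng. A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant. arXiv:2611.24775, 2026.

\bibitem{rank3} Generalized Davenport constants of $C_3^3$, $C_{p^a}^3$ and related groups of rank three. arXiv:2612.32250, 2026.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch. \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}. Chapman \& Hall/CRC, 2006.

\bibitem{HK} F.~Halter-Koch. A generalization of Davenport's constant and its arithmetical applications. \emph{Colloq. Math.}, 63:203--210, 1992.

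\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Kubertin} S.~Kubertin. Zero-sums of length $kq$ in $\Z_q^d$. \emph{Acta Arith.}, 116:145--152, 2005.

\bibitem{Liu} C.~Liu. On the lower bounds of Davenport constant. \emph{J. Combin. Theory Ser. A}, 171:105162, 2020.

\bibitem{MOSS} L.~E.~Marchan, O.~Ordaz, I.~Santos, and W.~A.~Schmid. Multi-wise and constrained fully weighted Davenport constants and interactions with coding theory. \emph{J. Combin. Theory Ser. A}, 135:237--267, 2015.

\bibitem{Olson} J.~E.~Olson. A combinatorial problem on finite Abelian groups, I. \emph{J. Number Theory}, 1:8--10, 1969.

\bibitem{PS} A.~Plagne and W.~A.~Schmid. An application of coding theory to estimating Davenport constants. \emph{Des. Codes Cryptogr.}, 61:105--118, 2011.

\bibitem{Wang} G.~Wang. Disproving conjectures on the Davenport and Narkiewicz constants. arXiv:2609.29878v5, 2026.

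\bibitem{Wilson} R.~M.~Wilson. A lemma on polynomials modulo $p^m$ and applications to coding theory. \emph{Discrete Math.}, 306:3154--3165, 2006.

\end{thebibliography}

\end{document}
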